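\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\title{{\large\bf Planar graphs are $(5m-1,m)$-choosable for large $m$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $a(m)$ be the least integer $a$ for which all planar graphs are $(a,m)$-choosable. It is known that $22m/5\le a(m)\le 5m$. We prove that $a(m)/m$ converges, characterize its limit, and show that the limit is at most $29/6$. This confirms Zhu's conjecture that $a(m)\le 5m-1$ for some $m$.
\end{abstract}

\noindent\textbf{Keywords:} multiple list colouring, strong fractional choice number, planar graph.

\section{Introduction}

Let $L$ assign a finite list of colours to each vertex of a graph $G$. A \emph{set $L$-colouring} of $G$ is a choice of subsets $\phi(z)\subseteq L(z)$ that are disjoint on adjacent vertices. It is \emph{$b$-fold} if all these subsets have size $b$. The graph is \emph{$(a,b)$-choosable} if it has a $b$-fold $L$-colouring whenever all lists have size at least $a$. Its \emph{strong fractional choice number} $ch_f^s(G)$ is the infimum of the numbers $r$ such that $G$ is $(a,b)$-choosable whenever $a/b\ge r$.

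By a theorem of Alon, Tuza and Voigt \cite{ATV}, a planar graph $G$ is $(4m,m)$-choosable for a suitable $m=m(G)$. Longer lists are needed if $m$ is chosen before $G$. Write $a(m)$ for the least $a$ such that all planar graphs are $(a,m)$-choosable. Zhu \cite{Zhu} proved that $a(m)>4m+\lfloor\frac{2m-1}{9}\rfloor$. The last term was raised to $\lfloor\frac{m-1}{3}\rfloor$ by Xu and Zhu \cite{XZ}, and to $\lfloor\frac{2m-1}{5}\rfloor$ by Chappell \cite{Cha}. Thomassen's argument \cite{Tho} gives $a(m)\le 5m$ (see \cite{TV}). We show that $a(m)$ has a definite growth rate, and that this rate is less than $5$.

\begin{theorem}\label{main}
The limit $\rho=\lim_{m\to\infty}a(m)/m$ exists, and $4+\frac25\le\rho\le 5-\frac16$.
\end{theorem}

The existence of the limit and the upper bound are new. The lower bound is Chappell's. We do not improve it, and we conjecture that it is the value of $\rho$.

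\begin{corollary}\label{cor}
For all sufficiently large $m$, every planar graph is $(5m-1,m)$-choosable. Moreover, there is a constant $c>0$ such that $ch_f^s(G)\le 5-c$ for every planar graph $G$.
\end{corollary}

Indeed, take $m_0\ge10$ such that $a(m)\le 4.9m$ for $m\ge m_0$. If $a/b\ge 5-1/m_0$, then either $b\ge m_0$ and $a\ge4.9b$, or $b<m_0$ and $a\ge 5b$. Corollary~\ref{cor} proves the first of the two conjectures in \cite{Zhu}. Both of its assertions are listed as open by Hu and Xu \cite{HX}, who settled the analogous problem for triangle-free planar graphs by discharging.

To describe $\rho$, define a \emph{rooted graph} to be a planar graph $G$ with a specified edge $uv$. Put $G^-=G-\{u,v\}$. The \emph{type} $t(z)$ of a vertex $z$ of $G^-$ is its number of neighbours in $\{u,v\}$. The \emph{yield} of a random set colouring $\phi$ at $z$ is the expectation of $|\phi(z)|$. Call a real number $r$ \emph{feasible} if the following holds for every rooted graph $G$ and every positive integer $k$: whenever $|L(z)|\ge (r-t(z))k$ for all $z\in V(G^-)$, there is a random set $L$-colouring of $G^-$ with yield at least $k$ at every vertex. Theorem~\ref{main} follows from Chappell's bound and the next two results.

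\begin{theorem}\label{limit}
The ratio $a(m)/m$ converges to the infimum of the feasible numbers.
\end{theorem}

\begin{theorem}\label{feasible}
The number $29/6$ is feasible.
\end{theorem}

Thus Theorem~\ref{limit} identifies the best possible leading coefficient in a bound of Zhu's kind. Its proof takes from \cite{ATV} the idea of treating the colours independently at random. In \cite{ATV} this requires $m$ to grow with the graph, which we avoid by recolouring sets of bounded size in a suitable order. Lemma~\ref{patch} and its use through duality are related to fractional fragility \cite{DS} and to weighted hyperfiniteness of graphs of bounded degree \cite{Ele}. Here the degrees are unbounded, and the price is two exceptional neighbours for each set. The proof of Theorem~\ref{feasible} combines Thomassen's argument with the Four Colour Theorem.

\section{The proof of Theorem \ref{limit}}

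The first lemma is the copying construction used in \cite{Zhu}, which for $m=1$ goes back to Voigt \cite{Voi}.

\begin{lemma}\label{copy}
If $G$ is a rooted graph and $|L(z)|\ge a(m)-t(z)m$ for all $z\in V(G^-)$, then $G^-$ has an $m$-fold $L$-colouring.
\end{lemma}

\begin{proof}
Give $u$ and $v$ the same list of $a(m)$ new colours. For every ordered pair $(A,B)$ of disjoint $m$-subsets of this list, take a copy of $G$. In its subgraph $G^-$, add $A$ to the lists of the neighbours of $u$, and $B$ to the lists of the neighbours of $v$. Gluing the copies along $uv$ gives a planar graph with lists of size at least $a(m)$, so it has an $m$-fold colouring $\phi$. In the copy of $G^-$ indexed by $(\phi(u),\phi(v))$, no new colour is used.
\end{proof}

For completeness, we derive Chappell's bound. Take ten cliques $Q_1,\dots,Q_{10}$ of sizes $1,2,1,2,1,1,2,1,2,1$, and join consecutive cliques completely. Join each singleton to both $u$ and $v$. In each pair, join one vertex to $u$ and the other to $v$. With the edge $uv$, this is a rooted graph. Take disjoint colour sets $C_1,\dots,C_9$ of sizes
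\[
2m+k,\quad m,\quad m+k,\quad 2m,\quad k,\quad 2m,\quad m+k,\quad m,\quad 2m+k,
\]
and put $C_i$ into the lists on $Q_i\cup Q_{i+1}$. Then $|L(z)|=4m+k-t(z)m$. There are $14$ vertices to colour, and each of the $12m+5k$ colours can be used only once. So Lemma~\ref{copy} gives $a(m)>4m+k$ whenever $0\le 5k<2m$.

\medskip
We shall use three standard results.
\begin{itemize}
\item A planar graph of radius at most $d$ has treewidth at most $3d+1$ \cite{RS}.
\item If every subgraph $H$ of a graph has at most $d|V(H)|$ edges, where $d$ is an integer, then the graph has an orientation with all out-degrees at most $d$ \cite{Hak}. This applies with $d=3$ to planar graphs, and with $d=2$ to bipartite planar graphs.
\item (Beck--Fiala \cite{BF}.) Suppose that real numbers are assigned to the elements of a finite set, and that each element lies in at most $D$ members of a family of subsets. Then each number can be rounded up or down to an integer so that the sum over each member of the family changes by at most $D$.
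\end{itemize}
For a function $w$ on vertices, $w(X)$ denotes its sum over $X$. The next lemma is an application of Baker's layering method \cite{Bak}.

\begin{lemma}\label{sep}
Let $G$ be a connected planar graph with vertex weights in $[0,1]$ of total $W$, and let $K\ge2$ be an integer. Then there is a set $S$ of weight at most $2W/K$ such that every component of $G-S$ has weight at most $3K^2$.
\end{lemma}

\begin{proof}
Classify the vertices by their distance modulo $K$ from a fixed vertex, and put a lightest class into $S$. Each component of the rest lies in $K-1$ consecutive distance layers. Contracting the earlier layers shows that it is a subgraph of a planar graph of radius at most $K-1$. So the rest has a rooted tree decomposition with bags of size at most $3K$.

While the remaining weight exceeds $3K^2$, choose a lowest node such that the remaining vertices in the bags at or below it weigh more than $3K^2$. Add its bag to $S$, and discard all these vertices. The components cut off in this step have weight at most $3K^2$, by the choice of the node. There are at most $W/(3K^2)$ steps, and each adds weight at most $3K$ to $S$.
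\end{proof}

A \emph{patch} of a planar graph $G$ is a pair $\pi=(P,U)$ of disjoint vertex sets such that $P\ne\emptyset$, $|U|\le2$, and, if $U=\{p,q\}$, the graph $G[P\cup U]+pq$ is planar. Its \emph{size} is $|P|$, and it \emph{covers} the vertices of $P$. Its \emph{rim} $R(\pi)$ consists of the vertices outside $P\cup U$ that have a neighbour in $P$.

\begin{lemma}\label{patch}
For every $\eta>0$ there is an integer $M$ with the following property. If $G$ is planar and $w:V(G)\to[0,\infty)$ is not identically zero, then some patch $\pi=(P,U)$ of size at most $M$ satisfies $w(R(\pi))<\eta\, w(P)$.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected. Choose an integer $K$ with $\eta(K-7)>12$, and put
\[
\gamma=\frac1{3K^3},\qquad \alpha=K^{-1/\gamma},\qquad M=\lceil 3K^2/\alpha\rceil .
\]
Let $F(s)=\sum_z\min\{w(z),s\}$. The continuous function $s^{-\gamma}F(s)$ tends to $0$ as $s\to0$ and as $s\to\infty$. After rescaling $w$, we may assume that it attains its maximum at $s=1$. Put $\bar w=\min\{w,1\}$ and $W=F(1)$. Then $F(s)\le s^\gamma W$ for all $s>0$.

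Let $Z_+=\{z:w(z)>1\}$ and $Z_-=\{z:w(z)<\alpha\}$. For $s$ slightly larger than $1$,
\[
W+(s-1)|Z_+|=F(s)\le s^\gamma W\le W+\gamma(s-1)W,
\]
so $|Z_+|\le\gamma W$. Also $w(Z_-)\le F(\alpha)\le W/K$. Apply Lemma~\ref{sep} to $\bar w$, and put $Z=S\cup Z_+\cup Z_-$. Then $\bar w(Z)\le4W/K$. Call the vertex sets of the components of $G-Z$ \emph{pieces}. A piece $P$ satisfies $w(P)=\bar w(P)\le3K^2$, and hence $|P|\le M$. If $Z$ is empty, the patch $(V(G),\emptyset)$ is as required. Otherwise fix $z_0\in Z$.

Form the simple bipartite graph in which each piece is joined to its neighbours in $Z$. It is a minor of $G$, so we can orient it with out-degrees at most $2$. For a piece $P$, let $U$ consist of those out-neighbours of $P$ that lie in the component of $G-P$ containing $z_0$. If $|U|=2$, its vertices are joined by a path in $G-P$. Thus $(P,U)$ is a patch.

A vertex $z\in Z$ lies in the rim of this patch only if $P$ is an out-neighbour of $z$, or $P$ is adjacent to $z$ and separates $z$ from $z_0$. The latter holds for at most one piece. Indeed, if it held for two, we could follow a path from $z_0$ until it first meets one of them, and continue through that piece to $z$, avoiding the other. So each vertex lies in at most three of the rims.

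Discard the patches whose rims meet $Z_+$. The vertices they cover have total weight at most $3|Z_+|\cdot3K^2\le3W/K$. Since $w=\bar w$ outside $Z_+$, the remaining patches satisfy
\[
\sum w(P)\ge(1-7/K)W,\qquad \sum w(R(\pi))\le3\bar w(Z)\le12W/K .
\]
By the choice of $K$, one of them is as required.
\end{proof}

\begin{lemma}\label{schedule}
For every $\eta\in(0,1)$ there are integers $M$ and $T\ge1/\eta$ such that every planar graph $G$ has a finite sequence of patches of size at most $M$ with the following property. For each vertex $z$, some final segment of the sequence has at least $T$ terms that cover $z$, and at most $18\eta T$ terms whose rim contains $z$.
\end{lemma}

\begin{proof}
Take $M$ from Lemma~\ref{patch}, and put $D=M(2M+9)$ and $T=\lceil D/\eta\rceil$. We consider only patches of size at most $M$. By Lemma~\ref{patch} and the minimax theorem, there are \emph{rates} $\lambda_\pi\ge0$ such that every vertex $z$ satisfies
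\begin{equation}\label{rates}
\sum_{\pi:\,z\in R(\pi)}\lambda_\pi<\eta\Lambda(z),\qquad\text{where}\quad
\Lambda(z)=\sum_{\pi\text{ covers }z}\lambda_\pi .
\end{equation}
In particular, $\Lambda(z)>0$.

Orient $G$ with out-degrees at most $3$. Call $z$ a \emph{mate} of $y$ if the patches $(P,U)$ with $y\in P$ and $z\in P\cup U$ have total rate at least $\Lambda(y)/2$. As $|P\cup U|\le M+2$, a vertex has at most $2M+4$ mates. For $\pi=(P,U)$, let $R'(\pi)$ consist of the vertices of $R(\pi)$ that are an out-neighbour or a mate of some vertex of $P$. Then $|R'(\pi)|\le M(2M+7)$.

Put $h(z)=2T/\Lambda(z)$. Let $\tau_1<\dots<\tau_q$ be the distinct values among all the numbers $h(z)$ and $2\eta h(z)$, and let $\tau_0=0$. Assign the number $\lambda_\pi(\tau_j-\tau_{j-1})$ to each pair $(\pi,j)$ with $1\le j\le q$. For each vertex $z$, let
\begin{align*}
F_1(z)&=\{(\pi,j): \pi\text{ covers }z,\ \tau_j\le h(z)\},\\
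F_2(z)&=\{(\pi,j): \pi\text{ covers }z,\ \tau_j\le 2\eta h(z)\},\\
F_3(z)&=\{(\pi,j): z\in R'(\pi),\ \tau_j\le h(z)\}.
\end{align*}
The sums over these sets are $2T$, $4\eta T$, and at most $2\eta T$, respectively. Each pair lies in at most $D\le\eta T$ of the sets. By the Beck--Fiala theorem, there are integers $n_{\pi,j}\ge0$ whose sums over $F_1(z)$, $F_2(z)$, $F_3(z)$ are at least $T$, at most $5\eta T$, and at most $3\eta T$, respectively.

Build the sequence in rounds $j=q,q-1,\dots,1$, writing down each patch $\pi$ exactly $n_{\pi,j}$ times in round $j$. For a vertex $z$, take the final segment formed by the rounds with $\tau_j\le h(z)$. At least $T$ of its terms cover $z$, and at most $3\eta T$ have $z\in R'(\pi)$.

Consider a term $\pi$ of this segment, in round $j$, with $z\in R(\pi)\setminus R'(\pi)$. It covers a neighbour $y$ of $z$. Then $y$ is an out-neighbour of $z$, and $z$ is not a mate of $y$. Every patch $(P,U)$ with $y\in P$ and $z\notin P\cup U$ has $z$ in its rim, so \eqref{rates} gives $\Lambda(y)/2<\eta\Lambda(z)$. Hence $h(z)<2\eta h(y)$, and $(\pi,j)\in F_2(y)$. There are at most three choices of $y$, so there are at most $15\eta T$ such terms.
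\end{proof}

For a given integer $k$, call a set colouring $\phi$ \emph{bounded} if $|\phi(z)|\le k$ for all $z$, and put $d_\phi(z)=1-|\phi(z)|/k$.

\begin{lemma}\label{move}
Let $r\le5$ be feasible, let $\theta\in(0,1)$, and let $k>5M/\theta^4$ be an integer. Let $G$ be a planar graph with lists $L(z)$ of size $\lceil rk\rceil$, and let $\pi=(P,U)$ be a patch of size at most $M$. For every bounded set $L$-colouring $\phi$ of $G$, there is a bounded set $L$-colouring $\phi'$ such that:
\begin{enumerate}
\item $d_{\phi'}(z)\le(1-\theta)d_\phi(z)+\theta^2$ for $z\in P$.
\item $d_{\phi'}(z)\le d_\phi(z)+12\theta$ for $z\in R(\pi)$.
\item $\phi'(z)=\phi(z)$ for all other vertices $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
From the list of each $z\in P$, remove the colours used by $\phi$ on the neighbours of $z$ in $U$. Regard $G[P\cup U]$ as a rooted graph, by enlarging $U$ to a pair with new vertices if necessary and joining this pair. Since $r$ is feasible, $G[P]$ has a random set colouring $\psi$ from the reduced lists with all yields at least $k$. Let $\mu_c$ be the distribution of the independent set $\{z\in P:c\in\psi(z)\}$.

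Modify $\phi$ independently for each colour $c$. With probability $1-\theta$, do nothing. With probability $\theta$, call $c$ \emph{active}, draw a set $I_c$ from $\mu_c$, erase $c$ from $P$ and from all neighbours of $I_c$, and give $c$ to the vertices of $I_c$. The result $\phi^*$ is a set $L$-colouring. By the choice of the reduced lists, it agrees with $\phi$ on $U$, and hence everywhere outside $P\cup R(\pi)$.

For $z\in P$, the mean of $|\phi^*(z)|$ is at least $(1-\theta)|\phi(z)|+\theta k$. For any $z$, the number $X_z$ of active colours in $L(z)$ has mean at most $5\theta k$. Let $Q$ be the set of vertices outside $P$ with at least three neighbours in $P$. By planarity, $3|Q|\le2(|Q|+|P|)$, so $|Q|\le2M$.

Consider the at most $4M$ variables $|\phi^*(z)|$ for $z\in P$ and $X_z$ for $z\in P\cup Q$. Each is a sum of at most $5k$ independent indicators, and so has variance at most $5k/4$. By Chebyshev's inequality, the probability that one of them differs from its mean by more than $\theta^2k$ is at most $5M/(\theta^4k)<1$. Fix an outcome in which none does.

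The first inequality now holds for $\phi^*$. A rim vertex $z\in Q$ loses at most $X_z\le6\theta k$ colours. Any other rim vertex has at most two neighbours $y\in P$, and loses at most $X_y\le6\theta k$ colours on account of each. So the second inequality holds too. To obtain $\phi'$, shrink every set with more than $k$ colours to size $k$.
\end{proof}

We now prove Theorem~\ref{limit}. Let $r^*$ be the infimum of the feasible numbers. By Lemma~\ref{copy} and the bound $a(m)\le5m$, the number $5$ is feasible.

Let $r\le5$ be feasible, and let $0<\eta<218^{-2}$. Take $M$ and $T$ from Lemma~\ref{schedule}, put $\theta=1/(T\sqrt\eta)\le\sqrt\eta$, and let $k>5M/\theta^4$. Given a planar graph with lists of size $\lceil rk\rceil$, start with all colour sets empty, and apply Lemma~\ref{move} along the sequence of Lemma~\ref{schedule}. For a vertex $z$, follow the quantity $\max\{d_\phi(z)-\theta,0\}$, which never exceeds $1$. A step that covers $z$ reduces it to at most $1-\theta$ times its value. A step with $z$ in the rim adds at most $12\theta$ to it. Other steps do not change it. Considering the final segment belonging to $z$, we find that at the end
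\[
d_\phi(z)\le\theta+(1-\theta)^T+216\,\theta\eta T
\le\sqrt\eta+e^{-1/\sqrt\eta}+216\sqrt\eta\le218\sqrt\eta .
\]
The threshold for $k$ does not depend on the graph. Taking $k=\lceil m/(1-218\sqrt\eta)\rceil$, we obtain $a(m)\le\lceil rk\rceil$ for all large $m$. As $\eta$ and $r$ were arbitrary, $\limsup a(m)/m\le r^*$.

For the converse, let the \emph{$j$-fold blow-up} of $L$ be obtained by replacing every colour with $j$ numbered copies. Given a random set colouring from the blow-up, choose $i\in\{1,\dots,j\}$ uniformly and keep only the $i$th copies. This is a random set $L$-colouring whose yields are the old ones divided by $j$.

Let $r>\liminf a(m)/m$, and let $G,k,L$ be as in the definition of feasibility. For arbitrarily large $m$ we have $a(m)\le rm$, and then Lemma~\ref{copy} applies to the $\lceil m/k\rceil$-fold blow-up of $L$. This gives random set $L$-colourings with yields $m/\lceil m/k\rceil$, which tend to $k$. The distributions on set $L$-colourings form a compact set, so yield $k$ is attained. Hence $r$ is feasible, and $r^*\le\liminf a(m)/m$. Theorem~\ref{limit} follows.

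\section{The proof of Theorem \ref{feasible}}

We need the $b$-fold form of Thomassen's theorem \cite{Tho,TV}, and recall its proof.

\begin{lemma}\label{tho}
Let $H$ be a plane graph, and let $Y$ be empty, a vertex of the outer face, or the two ends of an edge of the outer face. Suppose that the vertices of $Y$ have disjoint lists of size $b$, the other vertices of the outer face have lists of size at least $3b$, and all remaining vertices have lists of size at least $5b$. Then $H$ has a $b$-fold colouring from these lists.
\end{lemma}

\begin{proof}
Use induction on $|V(H)|$. We may assume that $H$ is connected, has at least three vertices and, after shrinking lists, that $Y=\{y,y'\}$. If there is a cut vertex or a chord of the outer cycle, split $H$ there. Colour the side containing $yy'$, and then the other side with the shared vertices as $Y$. Otherwise let $y',y,z,z'$ be consecutive on the outer cycle, where possibly $z'=y'$. Reserve $2b$ colours of $L(z)\setminus L(y)$, and remove them from the lists of the inner neighbours of $z$. Colour $H-z$ by induction. At least $b$ reserved colours are not used on $z'$, and these are available for $z$.
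\end{proof}

\begin{lemma}\label{ext}
Let $H$ be a plane graph whose outer face is bounded by a cycle $C$. Suppose that $C$ is a $4$-cycle with vertex weights $1,1,1,1$, or a triangle with vertex weights $1,1,2$. For $z\notin V(C)$, let $j(z)$ be the total weight of its neighbours on $C$. If $|L(z)|\ge(5-j(z))b$ for all such $z$, then $H-V(C)$ has a $b$-fold $L$-colouring.
\end{lemma}

\begin{proof}
Choose consecutive vertices $y,y'$ of $C$ of weight $1$. Give them disjoint lists of $b$ new colours, and add each of these lists to the lists of the corresponding neighbours inside $C$. Delete the other vertices of $C$. They have total weight $2$, and their neighbours now lie on the outer face. So Lemma~\ref{tho} applies, and no new colour is used inside $C$.
\end{proof}

For the rest of this section, $G$ is a rooted graph with $G^-$ nonempty, and $|L(z)|\ge(29/6-t(z))k$ on $G^-$. Adding edges does not decrease types, so we may assume that $G$ is a triangulation of the sphere. Replacing $L$ by its $j$-fold blow-up and $k$ by $jk$ is also harmless, as we saw above. Take a $24$-fold blow-up, shrink the lists to the exact sizes required, and then take a $3$-fold blow-up. Now $k=24s$ for an integer $s$, and vertices of types $0,1,2$ have lists of sizes
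\[
116s,\qquad 92s,\qquad 68s .
\]
Moreover, the colours are partitioned into triples, and every list is a union of triples.

We say that $(g_0,g_1,g_2)$ is \emph{attainable} if some random set $L$-colouring of $G^-$ has yield at least $g_is$ at every vertex of type $i$. Attainable vectors form a convex set, and our task is to attain $(24,24,24)$.

\begin{lemma}\label{first}
The vector $(29,23,17)$ is attainable.
\end{lemma}

\begin{proof}
Fix a proper $4$-colouring of $G$. For each colour $c$, choose one of the four classes uniformly, and give $c$ to the vertices of this class that have $c$ in their lists.
\end{proof}

\begin{lemma}\label{second}
The vector $(116/9,\,92/3,\,68/3)$ is attainable.
\end{lemma}

\begin{proof}
Let $O$ be the subgraph induced by the vertices of types $1$ and $2$. The union of $u$, $v$ and the open edges and faces incident with them is an open connected set whose boundary lies in $O$. So it is a face of $O$, and we take it as the outer face. It is incident with every vertex of $O$ and contains no vertex of type $0$. Thus $O$ is outerplane, its inner faces are bounded by induced cycles, and each vertex of type $0$ lies in an inner face.

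Let $C$ bound an inner face of $O$, and let $G_C$ consist of $C$ and everything inside it. We construct a random set $L$-colouring of $G_C$ such that
\begin{itemize}
\item each vertex of $C$ receives each colour of its list with probability exactly $1/3$;
\item each vertex inside $C$ has yield at least $116s/9$.
\end{itemize}

Suppose that $C$ has length $\ell\ge4$. A random rotation of a maximum independent set of $C$ contains each vertex of $C$ with probability $\lfloor\ell/2\rfloor/\ell\ge2/5$. By deleting vertices at random, make this probability exactly $2/5$. For each colour, use this independent set with probability $5/9$, and a uniformly chosen class of a $4$-colouring of $G_C$ with probability $4/9$. Give the colour to the chosen vertices that have it in their lists. A vertex of $C$ is chosen with probability $2/9+1/9=1/3$, and an inner vertex with probability $1/9$.

Suppose that $C$ is a triangle. Distribute each triple of colours among its three vertices by a uniformly random bijection, and let each vertex keep the colours that belong to its list. Each keeps exactly a third of its list, which is less than $31s$ colours. Inner vertices with $0,1,2,3$ neighbours on $C$ therefore have at least $116s,85s,54s,23s$ colours available, respectively. Lemma~\ref{ext} with $b=13s$ requires at most $65s,52s,39s,13s$. So every inner vertex can be given $13s>116s/9$ colours.

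The first of the two properties can also be achieved on a single edge or vertex. As $O$ is outerplane, $G^-$ is the union of the graphs $G_C$ and the bridges and isolated vertices of $O$. These parts can be ordered so that each meets the union of the earlier ones in at most a vertex or an edge of $O$. Fix a colour $c$. On a clique, the distribution of the set of vertices receiving $c$ is determined by the probabilities at single vertices. So the distributions agree on each overlap. We may therefore sample the set of vertices receiving $c$ one part at a time, conditionally on the overlap, and it has the prescribed distribution on every part. Doing this for each colour proves the lemma.
\end{proof}

\begin{lemma}\label{third}
The vector $(23,23,30)$ is attainable.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n$ be the vertices of type $2$, in their order around $u$ starting from $v$. The triangles $uvx_1$ and $uvx_n$ bound faces. Every vertex of type $0$ or $1$ lies inside one of the discs $D_i$, $1\le i<n$, where $D_i$ is bounded by $ux_ivx_{i+1}$ and does not contain the edge $uv$. Two vertices of type $2$ can be adjacent only if they are consecutive. Split $x_1,\dots,x_n$ into \emph{runs}, the maximal intervals that form paths in $G$.

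Define an auxiliary graph on $x_1,\dots,x_n$. Join every two consecutive vertices. For each run $x_i,\dots,x_j$ with $1<i\le j<n$, also join $x_{i-1}$ to $x_{j+1}$. Each vertex has at most two earlier neighbours, so this graph has a proper $3$-colouring. Choose one of the three classes uniformly. Call its vertices \emph{large}, and the other vertices $x_i$ \emph{small}.

We shall give $46s$ colours to each large vertex, $22s$ to each small vertex, and $b=23s$ to each vertex of type $0$ or $1$. Since $(46+22+22)/3=30$, this suffices. In applying Lemma~\ref{ext}, we give weight $2$ to large vertices, and weight $1$ to small vertices and to $u$ and $v$. A vertex $z$ of type $0$ or $1$ starts with at least $(5-t(z))b$ colours. So it still has at least $(5-j(z))b$ colours after we remove those used on its neighbours $x_i$ on the cycle in question.

Suppose that $x$ and $x'$ are consecutive vertices in different runs and that $x'$ is large. We then say that the run of $x'$ \emph{forces} the run of $x$. By the definition of the auxiliary graph, $x$ is small, no two runs force each other, and each run is forced at most once. Since only neighbouring runs interact, we can process the runs in an order in which each follows the run that forces it, if any.

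Suppose that the current run is forced, with $x$ and $x'$ as above, and let $D_i$ be the disc between them. Then $x'$ is already coloured, and it is not adjacent to $x$. Consider the graph formed by $D_i$ and the edge $uv$, with outer triangle $uvx'$. Add $s$ dummy colours to $L(x)$, so that its size is $69s=3b$. Lemma~\ref{ext} now colours $x$ and the interior of $D_i$. At least $22s$ of the colours on $x$ are genuine, and we keep $22s$ of these.

Colour the rest of this run greedily, moving away from $x$. Colour a run that is not forced greedily from either end. This is possible because two consecutive vertices need at most $46s+22s=68s$ colours together.

It remains to colour the interiors of the other discs $D_i$. If $x_i$ and $x_{i+1}$ are both small, apply Lemma~\ref{ext} to the $4$-cycle bounding $D_i$. Otherwise exactly one of them is large, and $x_ix_{i+1}$ is an edge. In that case apply Lemma~\ref{ext} to the two triangles $ux_ix_{i+1}$ and $vx_ix_{i+1}$.
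\end{proof}

Finally,
\[
80\,(29,23,17)+27\left(\frac{116}{9},\frac{92}{3},\frac{68}{3}\right)+100\,(23,23,30)=(4968,4968,4972).
\]
Since $80+27+100=207$ and $4968=24\cdot207$, Lemmas~\ref{first}, \ref{second} and~\ref{third} show that $(24,24,24)$ is attainable. This proves Theorem~\ref{feasible}, and with it Theorem~\ref{main}.

\section{Some open problems}

The value of $\rho$ remains undetermined. By Theorem~\ref{limit}, any linear improvement of Chappell's bound would be witnessed by a single rooted graph and a single list assignment, for which a finite linear program has no solution. We have found no such example.

\begin{conjecture}
The number $22/5$ is feasible, and hence $a(m)=(22/5+o(1))m$.
\end{conjecture}

Our proof of Corollary~\ref{cor} needs a very large $m$, and says nothing about small values. Zhu \cite{Zhu} conjectured that the answer to the next question is $2$.

\begin{question}
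What is the least $m$ with $a(m)<5m$?
\end{question}

The Four Colour Theorem enters only in Lemmas~\ref{first} and~\ref{second}. When all lists are equal, Cranston and Rabern \cite{CR} obtained $2$-fold colourings from $9$ colours without it. It would be interesting to have such a proof that $\rho<5$.

\end{document}
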